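\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}
\newcommand{\head}[1]{\bigskip\noindent\textbf{#1}}

\begin{document}

\title{Schubert calculus and the complex cobordism of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a compact connected Lie group with a maximal torus $T$. Yagita conjectured that the algebraic cobordism ring of the complexification of $G$ embeds in $MU^*(G)$. We disprove this conjecture for infinitely many spin groups and rotation groups.

In contrast, we show that Schubert calculus on $G/T$ computes the connective and the periodic Morava $K$--theories of every $G$, at all primes and heights. This proves a conjecture of Geldhauser, Lavrenov, Petrov and Sechin.

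\begin{description}
\item \textsl{2020 Mathematics Subject Classification:} 57T10; 14M15; 55N22

\item \textsl{Key words and phrases:} Lie groups; Schubert calculus; cobordism; Morava $K$--theory
\end{description}
\end{abstract}

\section{Introduction}

Let $G$ be a compact connected Lie group of rank $n$ with a maximal torus $T$, and let $\pi :G\to G/T$ be the projection. A basis of the characters of $T$ gives line bundles $L_1,\dots ,L_n$ on $G/T$. In a complex oriented theory $A$ their first Chern classes $\omega_1,\dots ,\omega_n$ define the Koszul complex
\begin{equation}
\mathcal K(G;A)=A^*(G/T)\otimes \Lambda (t_1,\dots ,t_n),\qquad dt_i=\omega_i, \tag{1.1}
\end{equation}
which is determined by Schubert calculus on $G/T$. For mod $p$ cohomology, Kac \cite{K} showed that its homology is $H^*(G;\F_p)$. Duan and Zhao \cite{DZ} recovered from it the Steenrod operations and coproducts of the exceptional groups, as part of a program to reduce the cohomology theory of Lie groups to Schubert calculus. In this paper we decide whether this description extends to complex cobordism and to Morava $K$--theory.

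Put $\LL=MU^*$. For $A=MU$ the zeroth homology of (1.1) is
\[
\Omega (G)=MU^*(G/T)/\gen{\omega_1,\dots ,\omega_n}.
\]
It is the algebraic cobordism ring \cite{LM} of the complexification $G_{\mathbb C}$, and the comparison map $\Omega (G)\to MU^*(G)$ is induced by $\pi^*$. \textsl{Yagita's conjecture} (\cite{Y}, see also \cite[\S 2.1]{GLPS}) asserts that this map is injective. It fails even for simple, simply connected groups.

\head{Theorem 1.} \textsl{Let $d=7(16^{1921}-1)/15$, let $q$ be a sufficiently large power of $2$, and put $m=qd$. For $G=Spin(2m+1)$ and for $G=SO(2m+1)$ the map $\Omega (G)\to MU^*(G)$ is not injective. That is,}
\[
\ker \left[\pi^*:MU^*(G/T)\to MU^*(G)\right]\ \neq\ \gen{\omega_1,\dots ,\omega_n}.
\]

\noindent\textbf{Remark 1.1.} We have not tried to make $d$ small. The method leaves open the smallest counterexample, and whether the conjecture holds for all exceptional groups.$\square$

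\bigskip

For a prime $p$ and $h\geq 1$ let $k(h)$ and $K(h)$ be the connective and periodic Morava $K$--theories, with coefficients $\F_p[v]$ and $\F_p[v^{\pm 1}]$, $v=v_h$. For these theories the answer is positive, and uniform in $G$.

\head{Theorem 2.} \textsl{For every compact connected Lie group $G$, every prime $p$ and every $h\geq 1$:}

\textsl{i) $k(h)^*(G)$ is isomorphic to the homology of $\mathcal K(G;k(h))$ as a graded $\F_p[v]$--module;}

\textsl{ii) the map $\Omega (G)\otimes_{\LL}A^*\to A^*(G)$ is injective for $A=k(h)$ and $A=K(h)$;}

\textsl{iii) there are classes $\alpha_1,\dots ,\alpha_n\in K(h)^{odd}(G)$ such that the $2^n$ products $\alpha_{i_1}\cdots \alpha_{i_s}$, $i_1<\dots <i_s$, form a basis of $K(h)^*(G)$ over $\Omega (G)\otimes_{\LL}K(h)^*$.}

\bigskip

Assertion ii) is Conjecture 1 of \cite{GLPS}. The closest earlier results are due to

\qquad Yagita \cite{Y}, who proved his conjecture for simply connected groups modulo the square of the ideal $\gen{p,v_1,v_2,\dots}$;

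\qquad Geldhauser, Lavrenov, Petrov and Sechin \cite{GLPS}, who proved ii) for the rotation and spin groups;

\qquad Rao \cite{R}, Nishimoto \cite{N} and Hunton, Mimura, Nishimoto, Schuster \cite{HMNS}, who calculated Morava $K$--theories of particular groups.

The proof of Theorem 2 combines Kac's description with Browder's use of Bockstein spectral sequences \cite{Br}. Theorem 1 rests on a relation which topology imposes, but which does not follow from the ring axioms. Six equations read off from a triangulation of $\mathbb RP^4$ force a certain monomial to vanish. We locate these equations in an extension of $\Omega (Spin(2m+1))$ in which that monomial is nonzero.

The ring $\Omega (G)$ is studied in \S 2, and the hidden relation is obtained in \S 3. Both theorems are proved in \S 4. A calculation with powers of linear forms is postponed to \S 5. Throughout, $\doteq$ denotes equality up to a unit factor.

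\section{Schubert presentation of $\Omega (G)$}

A connected graded commutative algebra of finite dimension over $\F_p$ is a \textsl{complete intersection} if it has a presentation with equally many generators and relations. We need two known facts.

\head{Lemma 2.1.} \textsl{i) The ring $H^*(G/T;\F_p)$ is a complete intersection.}

\textsl{ii) For a smooth complex variety $X$ one has $\Omega^*(G_{\mathbb C}\times X)=\Omega (G)\otimes_{\LL}\Omega^*(X)$. In particular $\Omega (G)$ is a Hopf algebra over $\LL$. Its augmentation ideal is nilpotent.}

\bigskip

\noindent Assertion i) is contained in the Schubert presentation \cite[Lemma 2.1]{DZ}, since $G/T$ is also the flag manifold of a simply connected group. Assertion ii) holds because $G_{\mathbb C}$ is an affine bundle over a split torus bundle on a cellular variety; see \cite{PS}.

The next fact is also well known (compare \cite{AHS}).

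\head{Lemma 2.2.} \textsl{Let $a_1,\dots ,a_n$ be homogeneous elements of positive degree in a complete intersection $H$, and suppose that $H'=H/\gen{a_1,\dots ,a_n}$ is a complete intersection. Then the Koszul homology of $a_1,\dots ,a_n$ is an exterior algebra over $H'$ on $n$ homogeneous generators of Koszul degree $1$.}

\head{Proof.} Write $H=P/\gen{g_1,\dots ,g_k}$ and $H'=P/\gen{f_1,\dots ,f_k}$, where $P$ is a polynomial ring in $k$ variables and both sequences are regular. The Koszul algebra in question is quasi--isomorphic to that of $P$ on the $g_i$ and lifts of the $a_i$. These $k+n$ elements generate $\gen{f_1,\dots ,f_k}$, so an invertible homogeneous substitution turns them into $f_1,\dots ,f_k,0,\dots ,0$.$\square$

\bigskip

For the rest of this section let $G=SO(2m+1)$, $m\geq 2$. Let $F$ be the universal formal group law, and put $g(z)=[2](z)/z$. Let $Q\subset \PP^{2m}$ be the quadric on which $G_{\mathbb C}$ acts, and let $X=\PP^{2m}\setminus Q$. The morphism $\iota :X\to G_{\mathbb C}$ sends a line to the negative of the reflection along it. Write $\Delta$ for the coproduct of $\Omega (G)$. As in \cite{PS, GLPS}, we obtain classes on $G$ from its action on $Q$.

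\head{Lemma 2.3.} \textsl{One has $\Omega^*(X)=\LL[x]/\gen{[2](x),x^{m+1}}$, where $x=c_1(\mathcal O(1))$. Moreover, there are a series $y(z)\in \Omega (G)[[z]]$ and a unit $U(z)\in \Omega (G)[z]$ such that}

\textsl{i) $z^my(z)\equiv 0 \bmod g(z)$;}

\textsl{ii) $\Delta y(z)\equiv y(z)\otimes 1+U(z)\otimes y(z) \bmod g(z)$;}

\textsl{iii) $\iota^*y(z)\doteq x\,\dfrac{g(z)-g(x)}{z-x}$.}

\head{Proof.} Write $\mathbb C^{2m+1}=W\oplus W'\oplus \mathbb C$, where $W,W'$ are maximal isotropic subspaces orthogonal to the last summand. The ring $\Omega^*(Q)$ has the $\LL$--basis $z^j,lz^j$, $0\leq j<m$, where $z=c_1(\mathcal O(1))$ and $l=[\PP(W')]$. The direct images of these classes in $\PP^{2m}$ are $z^j[2](z)$ and $z^{m+1+j}$. The localization sequence now gives $\Omega^*(X)$. Since these images are linearly independent, we also get
\begin{equation}
g(z)\,l=z^m\quad \text{in }\Omega^*(Q). \tag{2.1}
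\end{equation}

The coaction $\Omega^*(Q)\to \Omega (G)\otimes \Omega^*(Q)$ fixes $z$. It sends $l$ to $Y(z)+U(z)l$, where $Y,U\in \Omega (G)[z]$ have degree less than $m$. The augmentation of $U$ is $1$, so $U$ is a unit. Restrict to $\PP(W)$, where $l=0$ and $z^m=0$. Then (2.1) and coassociativity give
\[
g(z)Y(z)\equiv 0,\qquad \Delta Y\equiv Y\otimes 1+U\otimes Y\quad \bmod z^m.
\]
Define $y$ by $g(z)Y(z)=z^my(z)$. Then i) is clear. We get ii) by multiplying the second congruence by $g(z)$ and cancelling $z^m$.

For iii) consider the map $X\times \PP(W)\to Q$ given by $(a,w)\mapsto w-\beta a$, with $\beta =2(w,a)/(a,a)$. Write $a=(a_W,a_{W'},a_0)$. The inverse image of $\PP(W')$ has the equations $w=\beta a_W$ and $\beta a_0=0$. As a scheme it is therefore the graph of $a\mapsto [a_W]$ over the hyperplane section $\{a_0=0\}$ of $X$. This graph is smooth of codimension $m$, so it represents $\iota^*Y$. Hence $\iota^*Y$ is annihilated by $z-x$ modulo $z^m$, and its direct image in $X$ is $x$.

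The first property gives $\iota^*Y=c\sum_{j<m}x^jz^{m-1-j}$ with $c\in \Omega^*(X)$. The second gives $c\sum_{j<m}[\PP^j]x^j=x$, so that $c\doteq x$. Since $xg(x)=x^{m+1}=0$, we conclude that
\[
g(z)\,\iota^*Y=\frac{g(z)-g(x)}{z-x}\,(z-x)\,\iota^*Y=\frac{g(z)-g(x)}{z-x}\,c\,z^m.\qquad \square
\]

Let $\omega \in \Omega (G)$ be the Chern class of the line bundle attached to the spin covering. This line bundle is multiplicative, and $\mathrm{Pic}\,X=\mathbb Z/2$. Therefore
\begin{equation}
\Omega (Spin(2m+1))=\Omega (G)/\gen{\omega},\quad \Delta \omega =F(\omega \otimes 1,1\otimes \omega ),\quad \iota^*\omega \in \{0,x\}. \tag{2.2}
\end{equation}

\section{A hidden relation}

Let $E$ be the Morava $E$--theory of the Honda formal group law of height $h+1$ over $\F_2$. It is an even, $2$--periodic $E_\infty$--ring \cite{GH}. We place Thom classes and Chern classes in degree $0$, and write $[2](x)=2x+v_1x^2+\cdots$. For the torus $\mathbb T=(S^1)^{h+1}$ let $R$ be the $E_\infty$--ring of maps from $B\mathbb T$ to $E$, so that
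\[
R_0:=\pi_0R=E^0[[x_0,\dots ,x_h]].
\]
For a sequence $\mathbf f=(f_1,\dots ,f_k)$ of nonzero elements of $R_0$ put
\[
R/\mathbf f=R/f_1\wedge_R\dots \wedge_RR/f_k,\qquad \mathbf f^{\sharp}=\ker \left[R_0\to \pi_0(R/\mathbf f)\right].
\]
A \textsl{product} on an $R$--module $M$ will mean an $R$--map $M\wedge_RM\to M$. Iterated products are bracketed from the left.

\head{Lemma 3.1.} \textsl{i) The ideal $\gen{\mathbf f}$ annihilates $\pi_*(R/\mathbf f)$, and $R/\mathbf f$ has a product with $1\cdot 1=1$.}

\textsl{ii) If $M$ has a product and $\kappa_i\in \pi_0M$ satisfy $f_i\kappa_i=0$, then $\mathbf f^{\sharp}$ annihilates $\kappa_1\cdots \kappa_k$.}

\textsl{iii) If $\kappa_i\in R_0$ satisfy $f_i\kappa_i\in \gen{\mathbf g}$ for another sequence $\mathbf g$, then $\kappa_1\cdots \kappa_k\,\mathbf f^{\sharp}\subset \mathbf g^{\sharp}$.}

\head{Proof.} Since $R_0$ is a domain, $\pi_1(R/f_i)=0$. So multiplication by $f_i$ is a null $R$--map on $R/f_i$, and $R/f_i$ has a product with $1\cdot 1=1$ (cf. \cite[V.4]{EKMM}). Smashing these gives i). In ii) each $\kappa_i$ extends to a map $R/f_i\to M$, and the product of these maps sends $1\in \pi_0(R/\mathbf f)$ to $\kappa_1\cdots \kappa_k$. For iii) take $M=R/\mathbf g$.$\square$

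\bigskip

We now show that $\mathbf f^{\sharp}$ can be larger than $\gen{\mathbf f}$. The boundary of the $5$--dimensional cross--polytope modulo $\pm 1$ is a regular cell decomposition of $\mathbb RP^4$. Let $\Gamma$ be its barycentric subdivision. It has $r=16\cdot 120=1920$ simplices $\sigma_1,\dots ,\sigma_r$ of dimension $4$. For $1\leq j\leq 5$ let $I_j$ be the set of barycenters of the $(j-1)$--cells, and let $I_6=\{*\}$ consist of one new vertex. Then $\Gamma$ is a subcomplex of the contractible join $J=I_1*\dots *I_6$.

Given elements $\zeta_1,\dots ,\zeta_r$ and $e_\nu$, $\nu \in I_1\cup \dots \cup I_6$, of a commutative ring, we set
\begin{equation}
\mu_\nu =\prod_{c:\ \nu \notin \sigma_c}\zeta_c,\qquad \rho_j=\sum_{\nu \in I_j}\mu_\nu e_\nu ,\qquad u=e_*\prod_{\nu \in \sigma_1}\mu_\nu e_\nu . \tag{3.1}
\end{equation}
The sums $\rho_j$ are modelled on the coloured parameters of a Stanley--Reisner ring \cite{Sta}.

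\head{Lemma 3.2.} \textsl{Let $\zeta_c\in R_0$ be Euler classes of complex representations $V_c$ of $\mathbb T$, and let $e_\nu \in R_0$. If $\gen{\mathbf f}$ contains $2,\rho_1,\dots ,\rho_6$, then $v_1u\in \mathbf f^{\sharp}$.}

\head{Proof.} For a pointed $\mathbb T$--space $Z$ let $R(Z)$ be the $R$--module of maps from $E\mathbb T_+\wedge_{\mathbb T}Z$ to $E$. Put
\[
V=\bigoplus_cV_c,\qquad U_\nu =\bigoplus_{c:\ \nu \in \sigma_c}V_c,
\]
so that $\mu_\nu$ is the Euler class of $V/U_\nu$. Let $Z_j$ be the mapping cone of $\bigvee_{\nu \in I_j}S^{U_\nu}\to S^V$. By the Thom isomorphism, $\Sigma R(Z_j)$ is the cofibre of $(\mu_\nu ):R\to \bigoplus_{\nu \in I_j}R$. As $\rho_j\in \gen{\mathbf f}$, there is a map $\Sigma R(Z_j)\to R/\mathbf f$ carrying the $\nu$--th generator to $e_\nu$.

Put $Z=Z_1\wedge \dots \wedge Z_6$. The K\"unneth formula holds for spaces built from representation spheres. Multiplying the six maps therefore gives
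\begin{equation}
\Sigma^6R(Z)\to R/\mathbf f. \tag{3.2}
\end{equation}

We describe $Z$ explicitly. Let $CJ$ be the open cone on $J$. It consists of the families $t=(t_\nu )$ of nonnegative real numbers whose support meets each $I_j$ at most once. Then $Z$ is the one--point compactification of
\[
\{(t,y_1,\dots ,y_6)\in CJ\times V^6\mid y_j\in U_\nu \text{ whenever }\nu \in I_j\text{ and }t_\nu >0\}.
\]
Let $O\subset CJ$ be the complement of the cone on $\Gamma$. It is open, and its one--point compactification is $O^+=\Sigma (J/\Gamma )\simeq \Sigma^2\mathbb RP^4$.

If $t\in O$, the support of $t$ lies in no $\sigma_c$. So for every $c$ the $V_c$--component of some $y_j$ vanishes, and the fibre over $t$ injects into the quotient $V'=V^6/V$ by the diagonal. The part of $Z$ over $O$ thus maps properly to $O\times V'$, and we get a pointed $\mathbb T$--map $Z\to O^+\wedge S^{V'}$. Together with the Thom class of $V'$ and (3.2), it induces an $E^0$--linear map
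\[
\varphi :\widetilde E^6(O^+)\to \pi_0(R/\mathbf f).
\]

Let $\tau =\sigma_1\cup \{*\}$. The points with support $\tau$ form an open $6$--cell of $O$. Let $\theta \in \widetilde E^6(O^+)$ be the class given by collapsing onto this cell. The part of $Z$ over the cell is its product with $U_\tau =\bigoplus_{\nu \in \tau}U_\nu$, and (3.2) sends the corresponding Thom class to $\pm \prod_{\nu \in \tau}e_\nu$. The representation $V'/U_\tau$ is the sum of $|\sigma_1\setminus \sigma_c|$ copies of each $V_c$, so its Euler class is $\prod_{\nu \in \sigma_1}\mu_\nu$. Consequently $\varphi (\theta )=\pm u$.

Finally, $\theta$ is pulled back from $S^6$. It therefore corresponds to a multiple of $x^2$ in
\[
E^0(\mathbb RP^4)=E^0[x]/\gen{2x+v_1x^2,\ x^3}.
\]
Hence $v_1\theta$ is divisible by $2$. Since $2$ annihilates $\pi_0(R/\mathbf f)$, we obtain $v_1\varphi (\theta )=0$.$\square$

\bigskip

Lemma 2.3 supplies only relations which are $m$--th powers. The next result, proved in \S 5, shows that powers of linear forms with a single exponent suffice to produce the equations $\rho_j=0$. Note that $d=7(1+16+\dots +16^r)$.

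\head{Lemma 3.3.} \textsl{For some $h$ with $hd<2^h$ the ring $\F_2[x_1,\dots ,x_h]$ contains}

\begin{quote}
\textsl{a set $S$ of nonzero linear forms, which spans all linear forms and contains $x_1,x_2,x_1+x_2$; and}

\textsl{nonzero polynomials $\zeta_c,\ e_\nu ,\ f_1,\dots ,f_k,\ \kappa_1,\dots ,\kappa_k$, each $\zeta_c$ being a power of a variable,}
\end{quote}

\noindent\textsl{such that, with $\mathfrak b=\gen{a^d}_{a\in S}$, $\kappa =\kappa_1\cdots \kappa_k$ and the notation (3.1),}

\textsl{i) $\rho_1,\dots ,\rho_6\in \gen{f_1,\dots ,f_k}$;}

\textsl{ii) $f_i\kappa_i\in \mathfrak b$ for all $i$;}

\textsl{iii) $(x_1x_2)^{4\cdot 16^r}\kappa u\notin \mathfrak b$.}

\section{Proofs of Theorems 1 and 2}

\noindent\textbf{4.1. Level structures.} Take $h$ as in Lemma 3.3. For a linear form $a$ in $x_0,\dots ,x_h$ over $\F_2$, let $\ell_a\in R_0$ be the formal sum of the variables occurring in $a$. Let $D$ be the quotient of $R_0$ which classifies full level $2$ structures on the formal group of $E$. By Drinfeld (\cite[Proposition 4.3]{Dr}, see also \cite{St}), $D$ is finite and free over $E^0$, it is a regular local ring with regular parameters $x_0,\dots ,x_h$, and
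\begin{equation}
[2](x)\doteq \prod_{a\in \F_2^{h+1}}(x-\ell_a)\quad \text{in }D[[x]]. \tag{4.1}
\end{equation}
Since $R_0$ and $D$ are regular, $D=R_0/\gen{\mathbf d}$ for a regular sequence $\mathbf d$.

By (4.1) we have $g(\ell_a)=0$ in $D$ for $a\neq 0$, and $2=x_0\delta$ with $\delta \doteq \prod_{a\neq 0,x_0}\ell_a$. Hence
\[
P:=D/\gen{x_0}=\F_2[[x_1,\dots ,x_h]].
\]
Over $P$ formula (4.1) gives
\begin{equation}
[2](x)\doteq \prod_{a\in \F_2^{h}}(x-\ell_a)^2,\qquad v_1\doteq \delta \doteq \prod_{0\neq a\in \F_2^h}\ell_a^2\neq 0. \tag{4.2}
\end{equation}

Let $\mathfrak m$ be the maximal ideal of $P$. The maximal ideal of $E^0$ is generated by the coefficients of $x,x^2,x^4,\dots ,x^{2^h}$ in $[2](x)$, so by (4.2) it maps into $\mathfrak m^{2^h}$. The Honda law is additive below degree $2^{h+1}$. It follows that $\ell_a\equiv a\bmod \mathfrak m^{2^h}$.

Since $S$ spans and $hd<2^h$, we have $\mathfrak m^{2^h}\subset \mathfrak m\mathfrak b$. Nakayama's lemma gives $\gen{\ell_a^d}_{a\in S}=\mathfrak bP$. Thus, for $q$ a power of $2$ and $m=qd$,
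\begin{equation}
\gen{\ell_a^m}_{a\in S}=\mathfrak b^{[q]}\quad \text{in }P, \tag{4.3}
\end{equation}
where $\mathfrak b^{[q]}$ is the ideal generated by the $q$--th powers of the elements of $\mathfrak b$.

\head{4.2. Proof of Theorem 1.} Let $G$ be $SO(2m+1)$ or $Spin(2m+1)$. For $a\in S$ put
\[
y_a=y(\ell_a)\in \Omega (G)\otimes_{\LL}D.
\]
The series converges because this $D$--module is finitely generated. By i) of Lemma 2.3 we have $\ell_a^my_a=0$.

Lift the polynomials of Lemma 3.3 to $R_0$ with coefficients $0$ and $1$, and lift $\delta$ arbitrarily. Let $N=8\cdot 16^rq$, so that $N>m$, and put
\[
\eta =\delta \cdot \tfrac12\left((x_1-x_2)^N-x_1^N-x_2^N\right)\in R_0.
\]
In $D$ we have $x_1-x_2\doteq \ell_{x_1+x_2}$. Therefore
\begin{equation}
x_0\eta \in \gen{\ell_a^m}_{a\in S}\ \text{ in }D,\qquad \eta \doteq v_1(x_1x_2)^{N/2}\ \text{ in }P. \tag{4.4}
\end{equation}
We shall show that the element
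\[
\Theta =v_1\,\eta \,(\kappa u)^q\prod_{a\in S}y_a\in \Omega (G)\otimes_{\LL}D
\]
maps to zero in $E^0(G)\otimes_{E^0}D$, but is nonzero when $q$ is large.

\medskip\noindent\textsl{Step 1. The image of $\Theta$ vanishes.} Write $\boldsymbol\ell$ for the sequence $(\ell_a^m)_{a\in S}$. Modulo $2$ the $q$--th power is additive. So i) of Lemma 3.3 allows us to apply Lemma 3.2 to the elements $\zeta_c^q$ and $e_\nu^q$, which gives
\[
v_1u^q\in (2,f_1^q,\dots ,f_k^q)^{\sharp}.
\]
By ii) of Lemma 3.3 and (4.3), the elements $2$ and $f_i^q\kappa_i^q$ lie in $\gen{\mathbf d,\boldsymbol\ell ,x_0}$. Applying iii) of Lemma 3.1 twice, the second time with (4.4), we get
\[
v_1(\kappa u)^q\in (\mathbf d,\boldsymbol\ell ,x_0)^{\sharp},\qquad v_1\eta (\kappa u)^q\in (\mathbf d,\boldsymbol\ell )^{\sharp}.
\]
Let $E^G$ be the $E_\infty$--ring of maps from the space $G$ to $E$. The $R$--module $M=E^G\wedge_ER/\mathbf d$ has a product. Since $D$ is free over $E^0$ and is a quotient of $R_0$, the ring $\pi_0M$ is $E^0(G)\otimes_{E^0}D$. In it each member of $\mathbf d$ annihilates $1$, and $\ell_a^m$ annihilates $y_a$. The assertion now follows from ii) of Lemma 3.1.

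\medskip\noindent\textsl{Step 2. $\Theta \neq 0$ for large $q$.} Consider the Artinian local ring
\[
C=(P/\mathfrak b^{[q]})[\varepsilon_a\mid a\in S]/\gen{\varepsilon_a^2}.
\]
The $\LL$--algebra maps $\Omega (SO(2m+1))\to C$ form a group, on which the $y_a$ are functions. By ii) of Lemma 2.3,
\begin{equation}
y_a(\gamma \gamma')=y_a(\gamma )+(\text{a unit})\cdot y_a(\gamma'). \tag{4.5}
\end{equation}
Each $x\in C$ with $x^{m+1}=[2](x)=0$ defines through $\iota^*$ an element $\iota (x)$ of this group. By iii) of Lemma 2.3 and (4.2),
\begin{equation}
y_a(\iota (x))\doteq (x-\ell_a)\prod_{b\in \F_2^h,\ b\neq a}(x-\ell_b)^2. \tag{4.6}
\end{equation}
For $b\in S$ we may take $x=\ell_b$, $x=\varepsilon_b$, or $x=F(\ell_b,\varepsilon_b)=\ell_b+(\text{a unit})\varepsilon_b$. Order $S$, and put
\[
\gamma =\prod_{b\in S}\iota (F(\ell_b,\varepsilon_b))\,\iota (\ell_b)\,\iota (\varepsilon_b).
\]
The formal sum of the three arguments in each factor is zero. So $\gamma$ factors through $\Omega (Spin(2m+1))$ by (2.2).

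The right side of (4.6) vanishes at all the arguments occurring in $\gamma$, except at $F(\ell_a,\varepsilon_a)$. There it is a unit times $v_1\varepsilon_a$, because $\ell_a-\ell_b\doteq \ell_{a+b}$. Thus $y_a(\gamma )\doteq v_1\varepsilon_a$ by (4.5), and (4.4) yields
\[
\Theta (\gamma )\doteq v_1^{|S|+2}\,w^q\prod_{a\in S}\varepsilon_a,\qquad w=(x_1x_2)^{4\cdot 16^r}\kappa u.
\]
We finish with an argument familiar from tight closure theory \cite{HH}. By iii) of Lemma 3.3, $w\notin \mathfrak bP$. The Frobenius map of $P$ is flat, so
\[
(\mathfrak b^{[q]}:w^q)=(\mathfrak bP:w)^{[q]}\subset \mathfrak m^q.
\]
The element $v_1^{|S|+2}\in P$ is nonzero and does not depend on $q$. For large $q$ it lies outside $\mathfrak m^q$, and then $\Theta (\gamma )\neq 0$.

\medskip\noindent\textsl{Step 3. Return to $MU$.} The ideal $\gen{\omega_1,\dots ,\omega_n}$ is stable under the Landweber--Novikov operations. So $\Omega (G)\to MU^*(G)$ is a map of $MU_*MU$--comodules. If it were injective, it would remain so after tensoring with $E^*$, by Landweber's exact functor theorem \cite{L}, and then with the free $E^0$--module $D$. This contradicts Steps 1 and 2.$\square$

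\head{4.3. Proof of Theorem 2.} Put $\mathcal K=\mathcal K(G;k(h))$, a finite complex of free $\F_p[v]$--modules. Let $(B^j,d_j)$, $j\geq 1$, be its $v$--Bockstein spectral sequence. Each page is a differential algebra, and $d_j$ lowers the Koszul degree by one. The part of $B^j$ of Koszul degree $0$ is
\[
H_j=A/(vA+\ker v^{j-1}),\qquad A=\Omega (G)\otimes_{\LL}\F_p[v].
\]

The functor $M\mapsto M/(vM+\ker v^{j-1})$ on finitely generated graded $\F_p[v]$--modules preserves tensor products, as one checks on cyclic modules. Hence $H_j$ is a connected Hopf algebra of finite dimension over $\F_p$. By Borel's structure theorem \cite{B} it is a tensor product of truncated polynomial algebras, and so a complete intersection.

It follows that for every $j$
\begin{equation}
B^j=H_j\otimes \Lambda (a_1,\dots ,a_n), \tag{4.7}
\end{equation}
with generators $a_i$ of Koszul degree $1$ which depend on $j$. For $j=1$ this comes from i) of Lemma 2.1 and Lemma 2.2. If (4.7) holds for $j$, then $(B^j,d_j)$ is the Koszul complex of the elements $d_ja_i\in H_j$. These generate the kernel of $H_j\to H_{j+1}$, so Lemma 2.2 applies again.

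Let $(\mathcal E^j,d_j)$ be the $v$--Bockstein spectral sequence of $k(h)^*(G)$, with $\mathcal E^1=H^*(G;\F_p)$. It is multiplicative, being a reindexing of the Atiyah--Hirzebruch spectral sequence for $K(h)$. To compare it with $B^j$, let $Y$ be the fibre of the stable map
\[
\Sigma^\infty (G/T)_+\to \bigvee_i\Sigma^\infty \mathrm{Th}(L_i)
\]
given by the zero sections. The trivializations of the $\pi^*L_i$ lift $\pi$ to a map $\Sigma^\infty G_+\to Y$. The $k(h)$--cochains of $Y$ are the cofibre of a map of free modules realizing $\mathcal K_1\to \mathcal K_0$. So the Bockstein spectral sequence $B^j(Y)$ of $Y$ is that of this subcomplex of $\mathcal K$. We obtain maps of spectral sequences
\begin{equation}
B^j\longleftarrow B^j(Y)\longrightarrow \mathcal E^j, \tag{4.8}
\end{equation}
the first of which is onto in Koszul degrees $0$ and $1$.

We claim that $\mathcal E^j$ has a multiplicative filtration $\mathcal F_0\subset \mathcal F_1\subset \cdots$, with an isomorphism of algebras $\mathrm{gr}\,\mathcal E^j\cong B^j$ under which the two maps in (4.8) correspond.

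For $j=1$ use the Serre spectral sequence of $\pi$, and filter by fibre degree. Its third page is $B^1$. By (4.7) this page is generated by the two bottom rows, so the spectral sequence collapses there, as in \cite{K, DZ}. The map to $Y$ is defined fibrewise over $G/T$ and induces the inclusion of these two rows. This gives the compatibility with (4.8).

Suppose the claim holds for $j$. The Koszul degree and the total degree have the same parity. So $\mathcal F_0=H_j$, and the odd part of $\mathcal F_1$ is the part of $B^j$ of Koszul degree $1$. By (4.8) these identifications commute with $d_j$. Let $\alpha_i\in \mathcal E^j$ correspond to $a_i$, and define an $H_j$--linear map
\[
\Psi :B^j\to \mathcal E^j,\qquad a_{i_1}\cdots a_{i_s}\mapsto \alpha_{i_1}\cdots \alpha_{i_s}\quad (i_1<\dots <i_s).
\]
It is a filtered isomorphism, and it commutes with $d_j$ by the Leibniz rule. It therefore induces a filtered isomorphism $B^{j+1}\to \mathcal E^{j+1}$ compatible with (4.8). For cycles $z,z'$ of Koszul degrees $s,s'$, the cycle $\Psi (z)\Psi (z')-\Psi (zz')$ has filtration less than $s+s'$. So the induced map is multiplicative on the associated graded algebra, and the claim is proved.

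A finitely generated graded $\F_p[v]$--module is determined by its Bockstein spectral sequence. This gives i).

For ii) write a nonzero homogeneous $a\in A$ as $v^{j-1}a'$ with $j$ maximal. Then $a'\neq 0$ in $H_j\subset \mathcal E^j$. If $a$ vanished in $k(h)^*(G)$, the image of $a'$ would be annihilated by $v^{j-1}$ and hence vanish in $\mathcal E^j$, a contradiction. Inverting $v$ gives the case of $K(h)$.

Finally, for large $j$ the page $\mathcal E^j$ is $(k(h)^*(G)/\text{torsion})/v$, and $H_j=(A/\text{torsion})/v$. Lifting the $\alpha_i$ to $k(h)^*(G)$ and inverting $v$ gives iii).$\square$

\section{Proof of Lemma 3.3}

In \S 5.1 we realize the equations $\rho_j=0$ by powers of linear forms with various exponents, and in \S 5.2 we make all the exponents equal. We work over $\F_2$. For $0\leq c\le r$ put
\[
b_c=16^{r-c},\qquad n_c=7(b_0+\dots +b_c).
\]
Then $d=n_r$ is odd, and $0\leq d-n_c<b_c/2$. Let $\beta +1$ be the number of nonzero binary digits of $d$.

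\head{5.1. Realizing the six equations.} Let
\[
C=\F_2[\xi_1,\dots ,\xi_r]/\gen{\xi_c^{8b_c}},\qquad \zeta_c=\xi_c^{b_c},
\]
and define $\mu_\nu$ by (3.1). Let $M_j$ be the $C$--module with generators $[\nu ]$, $\nu \in I_j$, and the single relation $\sum_\nu \mu_\nu [\nu ]=0$. For a simplex $\sigma$ of $\Gamma$ write $\mu_\sigma =\prod_{\nu \in \sigma}\mu_\nu$ and $[\sigma ]=\bigotimes_{\nu \in \sigma}[\nu ]$.

\head{Proposition 5.1.} \textsl{The element $\mu_{\sigma_1}[\sigma_1]\otimes [*]$ of $M_1\otimes_C\dots \otimes_CM_6$ is nonzero.}

\head{Proof.} The tensor product of the free modules on the $I_j$ has a monomial basis over $\F_2$. The elements $\mu_{\sigma_c}[\sigma_c]\otimes [*]$ belong to it, since their exponents in the $\zeta$'s are at most $5$. Consider the functional equal to $1$ on these elements and to $0$ on the rest of the basis. It kills the relations from $M_j$, $j\leq 5$, because each $3$--simplex of $\Gamma$ lies in exactly two $4$--simplices. It kills the relations from $M_6$, because $\zeta_c$ divides $\mu_*$ but not $\mu_{\sigma_c}$.$\square$

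\bigskip

Fix $j$, and take variables $w_\nu$, $\nu \in I_j$, and $s_1,\dots ,s_\beta$. Let $A_j$ be the quotient of $C[w,s]$ by the following powers of linear forms:
\begin{enumerate}
\item[(5.1)] $(w_\nu +\xi_c)^{n_c}$, whenever $\nu \notin \sigma_c$;
\item[(5.2)] $\lambda^d$, for each linear form $\lambda$ in $w,s$ involving some $s_i$, and for $\lambda =\sum_\nu w_\nu$.
\end{enumerate}

\noindent\textbf{Proposition 5.2.} \textsl{The $C$--module $M_j$ is a direct summand of $A_j$.}

\head{Proof.} Since $8b_c$ divides $n_{c-1}$, we have in $C[w]$
\begin{equation}
(w+\xi_c)^{n_c}=w^{n_{c-1}}(w^{b_c}+\zeta_c)^7=w^{n_c}+\zeta_cw^{n_{c-1}}p_c(w), \tag{5.3}
\end{equation}
with $p_c$ monic of degree $6b_c$. Applying this for increasing $c$, we get from (5.1) that
\[
w_\nu^d=\mu_\nu e_\nu \quad \text{in }A_j,
\]
where $e_\nu \in C[w_\nu ]$ is monic of degree $d-\sum_{c:\ \nu \notin \sigma_c}b_c$.

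The function $\lambda \mapsto \lambda^d$ is a product of $\beta +1$ additive functions, so its differences of order $\beta +2$ vanish. Take these differences in the directions $s_1,\dots ,s_\beta$ and two linear forms in $w$. By (5.2) we find that, in $A_j$, the function is additive on linear forms in $w$. Hence $\sum_\nu \mu_\nu e_\nu =(\sum_\nu w_\nu )^d=0$, and $[\nu ]\mapsto e_\nu$ defines a map $M_j\to A_j$.

To construct a retraction put $\psi_\nu (w)=\prod_{c:\ \nu \notin \sigma_c}(w^{b_c}+\zeta_c)$, which has degree less than $d$. For each nonempty $I\subset \{1,\dots ,\beta \}$ choose a monomial $s^{(I)}$ of degree $d-1$ involving exactly the $s_i$, $i\in I$, by distributing the $\beta$ nonzero binary digits of $d-1$ among the exponents. Define a $C$--linear map $\phi :C[w,s]\to M_j$ by
\[
\phi (w_\nu^i)=(\text{coefficient of }w^d\text{ in }w^i\psi_\nu )\,[\nu ],\qquad \phi (w_\nu s^{(I)})=\mu_\nu [\nu ],
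\]
and by $\phi =0$ on all other monomials. Then $\phi (1)=0$ and $\phi (w_\nu^d)=\mu_\nu [\nu ]$. Also $\phi (e_\nu )=[\nu ]$, since $e_\nu \psi_\nu$ is monic of degree $d$. It remains to show that $\phi$ kills the multiples of (5.1) and (5.2).

By (5.3), the product of (5.1) with $\psi_\nu$ is divisible by $w_\nu^{n_c+b_c}$, and $n_c+b_c>d$. So $\phi$ kills the multiples of (5.1) by powers of $w_\nu$. Its other monomial multiples are divisible by $w_\nu^2$ and by a second variable, and are killed too.

The map $\phi$ vanishes in degrees greater than $d$. For $\lambda =\sum t_\nu w_\nu +\sum t_i's_i$ we have
\[
\phi (\lambda^d)=\Big(\sum_\nu t_\nu \mu_\nu [\nu ]\Big)\prod_i(1+t_i'),
\]
which is zero for every $\lambda$ in (5.2).$\square$

\head{5.2. Equalizing the exponents.} Call $N$ \textsl{attainable} if $\F_2[y]/\gen{y^N}$ is a direct summand, as an $\F_2[y]$--module, of a finite dimensional quotient of some ring $\F_2[y,t_1,\dots ,t_i]$ by $d$--th powers of linear forms. The next result is an instance of the decomposition of tensor products of Jordan blocks \cite{Gr}. We give the splittings directly.

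\head{Proposition 5.3.} \textsl{The numbers $b_c$, $8b_c$ and $n_c$, $1\leq c\leq r$, are attainable.}

\head{Proof.} Let $(b,n)$ be $(b_c,n_c)$ or $(8b_c,n_c+b_c)$. Then $n$ is an odd multiple of $b$, and $e=|d-n|<b/2$. Put
\[
\gamma =\frac{(t+y)^n+t^n}{y^b}\equiv t^{n-b}\bmod y^b,\qquad p=t^e(t+y)^e.
\]
Let $\chi (f)\in \F_2[y]/\gen{y^b}$ be the coefficient of $t^{n-b+2e}$ in $f$. Then $\chi (\gamma p)=1$, and $\chi$ kills the multiples of $t^n$ and $(t+y)^n$. We split $\F_2[y]/\gen{y^b}$ off $\F_2[y,t]/\gen{t^d,(t+y)^d}$ as follows. If $d\geq n$, use $1\mapsto \gamma p$ with the retraction $\chi$. If $d<n$, use $1\mapsto \gamma$ with the retraction $f\mapsto \chi (pf)$.

Now let $(b,n)=(b_c,n_c)$. Modulo $t^b$ we have $(t+y)^d=y^n(t+y)^e$. So $1\mapsto (t+y)^e$ splits $\F_2[y]/\gen{y^n}$ off $\F_2[y,t]/\gen{t^b,(t+y)^d}$, the retraction being the coefficient of $t^e$. Since $b$ is attainable, so is $n$.$\square$

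\head{5.3. Proof of Lemma 3.3.} Write
\[
A=A_1\otimes_C\dots \otimes_CA_6=P_0/\gen{f_1,\dots ,f_k},
\]
where $P_0$ is the polynomial ring on all the variables of \S 5.1. Here $f_i=\lambda_i^{N_i}$, with $\lambda_i$ a nonzero linear form and $N_i$ attainable. Lift the $e_\nu$ to $P_0$. Then i) holds, and $u\neq 0$ in $A$ by Propositions 5.1 and 5.2.

For each $i$ take the ring which attains $N_i$, with new variables $t$, and extend scalars along $\F_2[y]\to P_0$, $y\mapsto \lambda_i$. We get a $P_0$--algebra $A_i'$, defined by $d$--th powers of linear forms, and a split injection $P_0/\gen{f_i}\to A_i'$. Let $\kappa_i$ represent the image of $1$. In the finite dimensional ring $A'=A_1'\otimes_{P_0}\dots \otimes_{P_0}A_k'$ we have $f_i\kappa_i=0$. The split injection $A\to A'$ shows that $\kappa u\neq 0$ there.

Next, tensor $A'$ with $\F_2[x_1,x_2]/\gen{x_1^d,x_2^d,(x_1+x_2)^d}$ in two new variables. In this factor $(x_1x_2)^{4b_0}$ is nonzero. Indeed $d\geq 7b_0$ and Frobenius is faithfully flat, so it suffices to see that
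\[
x_1^4x_2^4\notin \gen{x_1^7,\ x_2^7,\ (x_1+x_2)^7}.
\]
This holds because, modulo $x_1^7$ and $x_2^7$, the only nonzero relation of degree $8$ is $\sum_{i=2}^6x_1^ix_2^{8-i}$.

Finally, tensor with copies of $\F_2[x]/\gen{x^d}$ until the number $h$ of variables satisfies $hd<2^h$. The resulting ring has the form $\F_2[x_1,\dots ,x_h]/\gen{a^d}_{a\in S}$, and ii) and iii) hold in it. It is finite dimensional, so $S$ spans all linear forms.$\square$

\end{document}
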